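\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lest}{\le_{\rm st}}

\title{A product inequality and stochastic dominance for negatively
dependent heavy-tailed risks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Shneer proved that, for marginal distributions in a class $\HH$, a
weighted average of negatively lower orthant dependent risks stochastically
dominates a single risk. We obtain the full theorem, including its strict
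version, from one line of inequalities for the function
$a\mapsto\p(aX\le1)$. This shortens their argument but uses the same
underlying facts; we have not found a simpler proof based on a different
idea. We also prove that the product bound on which both arguments rest is
attained for two risks with a concave distribution function. For such
distributions, membership of $\HH$ is therefore necessary as well as
sufficient.
\end{abstract}

\section{Introduction}

Operational and cyber losses are often fitted by models without a finite
mean \citep{M04,EW19}, and in such models pooling can be harmful at every
loss level. In its strongest form, this effect is the stochastic dominance
\begin{equation}\label{eq:SD}
X\lest \theta_1X_1+\dots+\theta_nX_n, \tag{SD}
\end{equation}
where each $X_i$ is distributed as $X$ and the weights are positive and sum
to one.

For independent risks, \eqref{eq:SD} was established by \cite{I05} for
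one-sided stable laws, and for wider classes by \cite{ALO24} and
\cite{Mu24}. \cite{CEW25} treated super-Pareto risks under weak negative
association. \citet[Theorem 1]{CS24} extended that result to a class $\HH$
of marginal distributions and to negative lower orthant dependence. Their
theorem is the subject of this paper.

The proof of Chen and Shneer is the simplest one we know of, and it is
already short. It bounds the sum below by its largest term, applies the
dependence assumption, and passes to logarithms to use subadditivity. Here
we fix the loss threshold at $1$ and vary the exposures instead. The
definition of $\HH$ is then exactly the inequality needed, and the
calculation with logarithms drops out. The gain is modest: it is one of
length and transparency, not of method. To explain why little more should be
expected, we show that the intermediate bound in the proof is the exact
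worst case for a large family of distributions.

Section \ref{sec:main} proves the theorem, and Section \ref{sec:sharp}
proves that the bound is sharp. Section \ref{sec:comparison} relates both
parts to earlier work, and Section \ref{sec:con} concludes.

\subsection{Notation, conventions and definitions}

Risks take values in $[0,\infty]$. Throughout, $X$ has distribution function
$F$ and essential infimum $0$, so that $F(x)>0$ for $x>0$. For $n\ge2$, let
$\Delta_n^+$ be the set of vectors in $(0,1)^n$ whose entries sum to one.

We write $X\lest Y$ if $\p(Y\le x)\le\p(X\le x)$ for all $x\in\R$, and
$X<_{\rm st}Y$ if this inequality is moreover strict for every $x>0$. For
$u\in(0,1)$, let $F^{-1}(u)=\inf\{x\in\R:F(x)\ge u\}$, with
$\inf\emptyset=\infty$. For real $x$, we have $F^{-1}(u)\le x$ if and only
if $u\le F(x)$.

\section{The class $\HH$ and stochastic dominance}\label{sec:main}

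\subsection{The marginal and dependence conditions}

\begin{definition}[\citealp{CS24}]
Let $h_F(a)=-\log F(1/a)$ for $a>0$. Then $F\in\HH$ if
$h_F(a+b)\le h_F(a)+h_F(b)$ for all $a,b>0$, and $F\in\HH_s$ if this
inequality is always strict.
\end{definition}

We work instead with
\[
g(a)=\p(aX\le1),\qquad a>0,
\]
the probability that one unit of capital covers an exposure of size $a$.
Since $g=e^{-h_F}$, the condition $F\in\HH$ reads
\begin{equation}\label{eq:merge}
g(a)g(b)\le g(a+b)\qquad\text{for all }a,b>0,
\end{equation}
and $F\in\HH_s$ is the same condition with strict inequality.

\begin{definition}[\citealp{BSS82}]
Risks $X_1,\dots,X_n$ are \emph{negatively lower orthant dependent} (NLOD)
if $\p(X_1\le x_1,\dots,X_n\le x_n)\le\p(X_1\le x_1)\cdots\p(X_n\le x_n)$
for all real $x_1,\dots,x_n$.
\end{definition}

\subsection{Main result}

\begin{theorem}[\citealp{CS24}]\label{thm:main}
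Let $X_1,\dots,X_n$ be NLOD, each with distribution $F$, and let
$(\theta_1,\dots,\theta_n)\in\Delta_n^+$. If $F\in\HH$, then
$X\lest\sum_{i=1}^n\theta_iX_i$. If $F\in\HH_s$, then
$X<_{\rm st}\sum_{i=1}^n\theta_iX_i$.
\end{theorem}

\begin{proof}
For any $a_1,\dots,a_n>0$,
\begin{equation}\label{eq:line}
\p(a_1X_1+\dots+a_nX_n\le1)\ \le\ g(a_1)\cdots g(a_n)\ \le\
g(a_1+\dots+a_n).
\end{equation}
The first inequality is NLOD, because the event on the left forces
$a_iX_i\le1$ for every $i$. The second merges the factors one at a time by
\eqref{eq:merge}, and the last merge is strict if $F\in\HH_s$. Taking
$a_i=\theta_i/x$ gives both claims at each $x>0$. Right-continuity covers
$x=0$, and both distribution functions vanish for $x<0$.
\end{proof}

\begin{remark}[The role of the reciprocal]
Chen and Shneer ask why the law of $1/X$ should govern their condition. In
\eqref{eq:line}, the argument of $g$ is an exposure. Exposures add when
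positions are merged, and an exposure $a$ is covered when $X\le1/a$. More
precisely, for independent copies $X_1,X_2$ of $X$ and $x>0$,
\[
\p(\max\{aX_1,bX_2\}\le x)=g(a/x)\,g(b/x).
\]
Hence $F\in\HH$ if and only if $(a+b)X\lest\max\{aX_1,bX_2\}$ for all
$a,b>0$.
\end{remark}

\section{Sharpness of the product bound}\label{sec:sharp}

This section is not needed for Theorem \ref{thm:main}. The first inequality
in \eqref{eq:line} replaces a simplex by a box, which looks wasteful. One
might therefore hope for a proof that bypasses the product and does not need
\eqref{eq:merge}. We show that nothing is lost for two risks when
\begin{equation}\label{eq:star}
F(wx)\ge wF(x)\qquad\text{for all }x>0\text{ and }w\in(0,1).
\end{equation}
Every distribution function that is concave on $[0,\infty)$ satisfies
\eqref{eq:star}, including the Pareto laws $F(x)=1-(1+x)^{-\alpha}$,
$\alpha>0$.

\begin{proposition}\label{prop:sharp}
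Suppose that $F$ satisfies \eqref{eq:star}. For all $a,b>0$, there are NLOD
risks $X_1,X_2$, each with distribution $F$, such that
$\p(aX_1+bX_2\le1)=g(a)g(b)$.
\end{proposition}

\begin{proof}
Put $p=F(1/a)=g(a)$ and $q=F(1/b)=g(b)$. Let $U,V$ be independent and
uniform on $(0,1)$, and let $B=\{U<p,\ V<q\}$. Define
\[
W=q(1-U/p)\ \text{ on }B,\qquad W=V\ \text{ off }B.
\]
Given $B$, each of $W$ and $V$ is uniform on $(0,q)$. Hence $W$, like $V$,
is uniform on $(0,1)$.

For $u,v\in[0,1]$, put $s=\min\{u/p,1\}$ and $t=\min\{v/q,1\}$. The pairs
$(U,W)$ and $(U,V)$ agree off $B$, so
\[
\p(U\le u,\ W\le v)-uv=pq\big(\max\{s+t-1,0\}-st\big)\le0,
\]
where we used $st-(s+t-1)=(1-s)(1-t)\ge0$. Therefore $X_1=F^{-1}(U)$ and
$X_2=F^{-1}(W)$ are NLOD, and each has distribution $F$.

On $B$, write $w=U/p\in(0,1)$. By \eqref{eq:star},
\[
F(w/a)\ge wp=U\qquad\text{and}\qquad F((1-w)/b)\ge(1-w)q=W.
\]
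Thus $aX_1\le w$ and $bX_2\le1-w$ on $B$, and so
$\p(aX_1+bX_2\le1)\ge\p(B)=pq$. The reverse bound is the first inequality
in \eqref{eq:line}, which does not use $F\in\HH$.
\end{proof}

\begin{corollary}\label{cor:iff}
Suppose that $F$ satisfies \eqref{eq:star}. Then \eqref{eq:SD} holds for all
$n\ge2$, all weights in $\Delta_n^+$ and all NLOD risks with distribution
$F$ if and only if $F\in\HH$. The same equivalence holds with $<_{\rm st}$
and $\HH_s$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}. For necessity, fix $a,b>0$ and take
the pair from Proposition \ref{prop:sharp}. Applying \eqref{eq:SD} with
weights $a/(a+b)$ and $b/(a+b)$ at the threshold $1/(a+b)$ gives
\[
g(a)g(b)=\p(aX_1+bX_2\le1)\le g(a+b).
\]
This is \eqref{eq:merge}, and the inequality is strict under strict
dominance.
\end{proof}

\begin{example}[Half-Cauchy distribution]\label{ex:cauchy}
Let $X=|C|$, where $C$ is standard Cauchy. Then $F(x)=(2/\pi)\arctan x$ is
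concave on $[0,\infty)$, and $g(a)=1-(2/\pi)\arctan a$. As $a\downarrow0$,
\[
g(a)^2-g(2a)=\frac{4a^2}{\pi^2}+O(a^3),
\]
so \eqref{eq:merge} fails for small $a=b$. By Proposition \ref{prop:sharp},
some NLOD pair violates \eqref{eq:SD} with equal weights. Independent copies
do satisfy \eqref{eq:SD}, as observed by \cite{Mu24}: we have
$\sum_i\theta_i|C_i|\ge|\sum_i\theta_iC_i|$, and $\sum_i\theta_iC_i$ is
again standard Cauchy.
\end{example}

\section{Comparison with existing results}\label{sec:comparison}

The idea behind \eqref{eq:line} is due to \cite{CS24}. Their calculation
consists of three inequalities and four equalities. The equalities, which
pass into and out of the logarithmic scale, are replaced here by reading the
definition once as \eqref{eq:merge}. The three inequalities remain, with the
first two displayed as one.

The reformulations also have precedents. Multiplicative forms of the
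condition $F\in\HH$ appear in the appendix of \cite{CS24}, in \cite{ALO24}
and in \cite{ZZSH25}. The last of these also states the dominance with
unnormalized weights. \cite{ALO24} note that, for continuous $F$, the
condition says that $1/X$ is new worse than used. \cite{Mo25} passes through
the maximum of independent copies to obtain a criterion for non-identical
marginals under a dependence condition weaker than NLOD. \cite{CLW26} place
these results in a general theory of Value-at-Risk superadditivity.

The short proofs known for independent risks do not offer an alternative
route to Theorem \ref{thm:main}. The argument of \cite{ALO24} covers all $F$
for which $1-F(1/x)$ is subadditive, and that of \cite{Mu24} covers convex
transforms of a Cauchy variable. Both classes contain the half-Cauchy law.
By Example \ref{ex:cauchy}, both theorems become false if independence is
replaced by NLOD.

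The coupling in Proposition \ref{prop:sharp} is a rectangular patchwork in
the sense of \cite{DSS09}. Pairing two risks counter-monotonically on part
of their range is a classical device for bounding the distribution of a sum;
see \cite{Ma81}. \cite{Mo25} proves a different sharpness statement, namely
that his dependence condition is necessary for unit Fr\'echet marginals. We
are not aware of an earlier statement of Corollary \ref{cor:iff}.

\section{Conclusion}\label{sec:con}

Theorem \ref{thm:main} follows from the two inequalities in \eqref{eq:line},
one for the dependence assumption and one for the marginal assumption. Under
\eqref{eq:star}, the first is attained by a pair of risks, and the second is
equivalent to the conclusion of the theorem. This is not a lower bound on
the length of a proof, but it shows that the product in \eqref{eq:line}
belongs to the problem and is not an artifact of the method. It also
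answers, for NLOD risks satisfying \eqref{eq:star}, the question of Chen and
Shneer about necessary conditions. We do not know the exact condition when
\eqref{eq:star} fails.

\end{document}
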